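\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\hbar}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\TT}{\mathcal T}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\BB}{\mathfrak B}
\newcommand{\RR}{\mathbf R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
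\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[S-duality of elliptic stable envelopes]{Five-branes on an elliptic curve---skein relations, stable envelopes, S-duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The 3d mirror symmetry of bow varieties exchanges NS5 and D5 branes. In string theory this is one element of a duality group $\SL_2(\Z)$, which acts on all $(p,q)$ five-branes. We extend elliptic stable envelopes to linear brane diagrams with any two kinds of five-branes, and we prove their S-duality, with the group acting by Fourier--Mukai transforms of the elliptic curve. In particular we obtain mirror symmetry for the R-matrices that interpolate between those of Felder and of Baxter--Belavin. For bow varieties it follows that the stable envelopes of two mirror diagrams are pulled back from one space, that of level one elliptic classes on a product of two flag varieties.
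\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Elliptic stable envelopes \cite{AO} are refinements of Schubert classes. Besides the equivariant parameters $u$ and a deformation parameter $\h$, they depend on K\"ahler parameters $v$. This makes room for a symmetry that is invisible in cohomology: for certain pairs of spaces, the envelopes of one determine those of the other, with $u$ and $v$ exchanged. Early instances of this \emph{3d mirror symmetry} were proved in \cite{RSVZ1,RSVZ2,RW}. Rim\'anyi and Shou \cite{RS} proposed Cherkis bow varieties as its natural setting. A bow variety is encoded by a diagram of NS5 and D5 branes, which carry the parameters $v$ and $u$, and mirror symmetry swaps the two kinds. Botta and Rim\'anyi \cite{BR} proved the expected identity for all bow varieties of finite type A, by a reduction to full flag varieties. The parallel statement for vertex functions is in \cite{BD}.

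The physical reason for the identity predicts much more. There is a five-brane for every primitive vector $(p,q)\in\Z^2$, with NS5 $=(1,0)$ and D5 $=(0,1)$, and the swap is one element of the S-duality group $\SL_2(\Z)$. A diagram with any two kinds of five-branes defines a three-dimensional $N=4$ theory. For $(1,0)$ and $(1,k)$ it is a Chern--Simons theory with matter \cite{KOO,GW}. The \emph{level} $k=pq'-qp'$ of the two kinds is invariant under duality, and bow varieties only account for $k=1$. These dualities have been tested on partition functions \cite{As,CHMPS}. As far as we know, nothing of the kind has been established for stable envelopes, and these have not been defined for $k>1$.

The first goal of this paper is to define them. We regard a $(p,q)$ five-brane as a stable sheaf of rank $p$ and degree $q$ on the elliptic curve $E$ of elliptic cohomology. Thus D5 branes are points, NS5 branes are line bundles of degree zero, and the duality group acts by autoequivalences of $D^b(E)$. Consider a diagram with $m$ branes of one kind and $n$ of another. In a duality frame where the latter are points, the former make up a vector bundle of rank $mk$. This bundle has an elliptic dynamical R-matrix \cite{LOSZ,SZ}, which is Felder's \cite{Fe} for $k=1$ and the Baxter--Belavin matrix \cite{Be} for $m=1$. We define the stable envelope matrix $S$ as a triangular factor of its fusion. The blocks of $S$ are indexed by contingency tables with entries $0,1,\dots,k$. For $k=1$ we recover the stable envelopes of the bow variety.

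The second goal is to prove S-duality. If we make the \emph{first} kind of branes into points, we get a matrix $S^!$ from an R-matrix of size $nk$. Theorem \ref{thm:main} states that
\begin{equation}\label{eq:intro}
S^!(v,u,\h)=\eps\,S(u,v,\h)^{-1}\eps ,
\end{equation}
where $\eps$ is a diagonal matrix of signs. The two sides are built from stable bundles of rank $k$ whose degrees are inverse to each other modulo $k$. There are also infinitely many frames in which both kinds of branes are vector bundles. Each of them has its own construction, involving two R-matrices, and by Theorem \ref{thm:frames} each gives the same matrix $S$. The proofs rest on a three-term skein relation for tie diagrams, which is intrinsic to $D^b(E)$.

The third goal is geometry. For the branes $(1,0)$ and $(1,k)$ we identify the skein module with a space of level $k$ elliptic classes on a product of two partial flag varieties (Theorem \ref{thm:CS}). This space has two Schubert bases, and $\eps S$ is the transition matrix. For $k=1$ the bow varieties of both mirror diagrams map to this geometry. Each basis pulls back to the stable envelopes on one of them, and to classes concentrated at single fixed points on the other (Corollary \ref{cor:roof}). A geometric explanation of mirror symmetry was asked for in \cite[\S1.4]{BR}. This is one, although it differs from the duality interface suggested there.

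For $k=1$, identity \eqref{eq:intro} is a form of the theorem of Botta and Rim\'anyi: orthogonality of stable envelopes turns their transposed matrix into an inverse. For full flags this form appears in \cite{LZZ}. The map $\rho$ of Section \ref{sec:R} and its associative Yang--Baxter equation are due to Polishchuk \cite{Po}, and the passage from that equation to a dynamical R-matrix is due to Sechin and Zotov \cite{SZ}. We include short proofs in our conventions.

We treat linear diagrams only. For $k>1$ we do not construct a symplectic variety. The matrix $S$ is then defined by the R-matrix property that characterizes it for $k=1$, and it is described by characteristic classes for the pairs $(1,0),(1,k)$.

\section{Brane combinatorics}

\subsection{Notation}
Let $E=\C/(\Z+\tau\Z)$, let $\theta$ be the odd theta function with $\theta'(0)=1$, and put $\phi(a,b)=\theta(a+b)/(\theta(a)\theta(b))$. Then
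\begin{equation}\label{eq:phi}
\phi(a,b)\phi(-a,b)=\wp(b)-\wp(a),\qquad \phi(\h,-\h)=0 .
\end{equation}
Sections of $L_z=\OO_E([z]-[0])$ are written as functions of $t\in\C$ with the multipliers of $\theta(t-z)/\theta(t)$. The skyscraper sheaf at $z$ is $\OO_z$. Tensor products are unordered, so that permuting the factors is the identity map.

\subsection{Five-branes as sheaves}
Let $\BB$ be the group of autoequivalences of $D^b(E)$ generated by the spherical twists along $\OO_E$ and $\OO_0$. Its action on (rank, degree) is a surjection $\BB\to\SL_2(\Z)$ \cite{Mu,ST}. The twist along $F$ acts on $K_0(E)$ by $G\mapsto G-\chi(F,G)F$. Hence $\BB$ fixes the classes $[\OO_z]-[\OO_0]$.

\begin{definition}
A \emph{brane type} is a family $V_v=\Phi(\OO_v)$, $v\in E$, with $\Phi\in\BB$. A \emph{pair of level $k\ge1$} consists of two brane types $(V,U)$ such that $\Hom^\bullet(V_v,U_u)$ is always $k$-dimensional and concentrated in degree $0$. The pairs $(\Phi V,\Phi U)$, $\Phi\in\BB$, are its \emph{frames}.
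\end{definition}

Up to a shift, the $V_v$ are the stable sheaves of a given rank and degree. Any two primitive vectors with $pq'-qp'=k>0$ come from a pair of level $k$. The pair (NS5, D5) is $(L_v,\OO_u)$.

\begin{definition}
A \emph{kernel} is a vector bundle $\HH$ on $E\times E$, with fibers $H_{v,u}$, such that all restrictions $\HH_{v,\bullet}$ and $\HH_{\bullet,u}$ are simple, and
\[
\det\HH_{v,\bullet}\cong\det\HH_{0,\bullet}\otimes L_{-v},\qquad
\det\HH_{\bullet,u}\cong\det\HH_{\bullet,0}\otimes L_{-u}.
\]
\end{definition}

If $\HH$ is a kernel, then so are its transpose $\HH^t$ and the bundle $(v,u)\mapsto H_{v,-u}^\vee$.

\begin{lemma}\label{lem:kernel}
For a pair of level $k$, the spaces $H_{v,u}=\Hom(V_v,U_u)$ form a kernel of rank $k$, which is the same in all frames.
\end{lemma}

\begin{proof}
Equivalences preserve $\Hom$. In a frame with $U_u=\OO_u$, the object $V_v$ is a vector bundle and $\HH_{v,\bullet}=V_v^\vee$. In a frame with $V_v=\OO_v$ we have $\HH_{\bullet,u}=U_u[-1]$. These bundles are simple because skyscrapers are. Their determinants are read off from $[V_v]-[V_0]=[\OO_v]-[\OO_0]$ and the same identity for $U$.
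\end{proof}

Applying an element of $\SL_2(\Z)$ that connects these two frames, one sees that the degrees $d$ of $\HH_{v,\bullet}$ and $d^!$ of $\HH_{\bullet,u}$ satisfy $dd^!\equiv1\pmod k$.

\subsection{Brane diagrams and their mirrors}
A \emph{brane diagram} $\DD=(\HH;r,c)$ consists of a kernel of rank $k$ and of margin vectors $r\in\Z_{\ge0}^m$, $c\in\Z_{\ge0}^n$ with the same sum $K$. We picture $m$ branes of type $V$ to the left of $n$ branes of type $U$, with $r_i$ and $c_j$ D3 branes ending on them. They carry parameters $v_i,u_j\in\C$. Throughout, these parameters and $\h\in\C$ are generic.

The \emph{mirror diagram} is $\DD^!=(\HH^t;c,r)$, with $u$ and $v$ exchanged. By the proof of Lemma \ref{lem:kernel}, passing from $\DD$ to $\DD^!$ means passing from a frame where the $U$ branes are D5 branes to one where the $V$ branes are.

For $k=1$, $\DD$ is the separated diagram with margins $r,c$ of \cite{RS}, and every bow variety considered there has such a diagram. Our $\DD^!$ is their mirror diagram, up to a left-right reflection and a reordering of the branes of each kind.

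\subsection{Tables}
A \emph{table} is an $m\times n$ matrix $N$ of non-negative integers with row sums $r$ and column sums $c$. The Bruhat order is
\[
N\le M\quad\text{if}\quad \sum_{i\le a,\,j\le b}N_{ij}\ \ge\sum_{i\le a,\,j\le b}M_{ij}\quad\text{for all }a,b .
\]
We identify the tables of $\DD$ and $\DD^!$ by transposition, which preserves the order.

\subsection{Stacked tie diagrams}
Row $i$ has the \emph{slots} $v_i+s\h$, $0\le s<r_i$, and column $j$ has the slots $u_j+s\h$, $0\le s<c_j$. A \emph{tie} is a pair $x=(v,u)$ of a row slot and a column slot, and $H_x=H_{v,u}$. A \emph{word} is a sequence $w=x_1\cdots x_K$ of ties that uses every slot once. It is a tie diagram whose ties are stacked in a definite order. Put $H_w=\bigotimes_aH_{x_a}$, and write $[w]\xi$ for $\xi\in H_w$ regarded as an element of $\bigoplus_wH_w$.

A word is \emph{row-admissible} if the slots of each row occur in increasing order of $s$. It is \emph{admissible} if the same holds for each column too. An admissible word is determined by its row sequence $I=(i_1,\dots,i_K)$ and its column sequence $J=(j_1,\dots,j_K)$. Its $a$-th row slot is denoted by $\nu_a(I)$. Its table counts the ties in each cell. The weakly increasing sequences are $I_0$ and $J_0$.

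A table $N$ gives two admissible words. The \emph{column word} $w_N$ reads the columns from left to right, each from top to bottom. Its row sequence is denoted by $I(N)$. The \emph{row word} $w^!_N$ reads the rows from top to bottom, each from left to right. These two words consist of the same ties: those in the cell $(i,j)$ are
\[
\Big(v_i+\big(s+\textstyle\sum_{j'<j}N_{ij'}\big)\h,\ \ u_j+\big(s+\sum_{i'<i}N_{i'j}\big)\h\Big),\qquad 0\le s<N_{ij}.
\]
An \emph{inversion} of $N$ is a pair $x=(v,u)$, $x'=(v',u')$ of these ties whose cells satisfy $i>i'$ and $j<j'$. Let $\ell(N)$ be the number of inversions, and put
\begin{equation}\label{eq:pq}
p_N=\prod_{\text{inversions}}\theta(\h)\phi(\h,v'-v),\qquad
q_N=\prod_{\text{inversions}}\theta(\h)\phi(\h,u-u').
\end{equation}
Passing to the mirror exchanges $w_N$ with $w_N^!$ and $p_N$ with $q_N$.

\section{The R-matrix of a kernel}\label{sec:R}

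\subsection{The Szeg\H o map}
The following notation is fixed for the rest of the paper:
\[
x=(v,u),\qquad x'=(v',u'),\qquad y=(v,u'),\qquad y'=(v',u).
\]
Let $v\ne v'$ in $E$. By \cite{At}, a simple bundle of rank $k$ on $E$ is determined by its determinant, and its endomorphism bundle is the sum of the $k^2$ line bundles of order dividing $k$. Therefore
\begin{equation}\label{eq:atiyah}
\FF=\HH_{v,\bullet}^\vee\otimes\HH_{v',\bullet}\cong\bigoplus_{kz=v-v'}L_z ,
\end{equation}
and $\FF$ has no cohomology. Linear maps $H_x\otimes H_{x'}\to H_y\otimes H_{y'}$ form the fiber of $\FF\boxtimes\FF^\vee$ at $(u,u')$. Since this bundle has no cohomology either, it has a unique meromorphic section
\[
\rho(x,x'):H_x\otimes H_{x'}\to H_y\otimes H_{y'}
\]
that is regular for $u\neq u'$ and has a simple pole $\rho\sim\id/(u-u')$. We call it the \emph{Szeg\H o map}. On the summand $L_z$ it equals $\phi(u-u',-z)$. For the pair $(L_v,\OO_u)$ it is the scalar $\phi(u-u',v'-v)$.

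Given three ties with first coordinates $v_1,v_2,v_3$, let $\rho_{ij}$ denote $\rho$ applied to the ties that currently carry $v_i$ and $v_j$, in this order.

\begin{proposition}\label{prop:rho}
\begin{enumerate}
\item $\rho(x',x)=-\rho(x,x')$.
\item Along $v=v'$ there is a simple pole $\rho\sim-\id/(v-v')$. Hence the Szeg\H o map of $\HH^t$ is $-\rho$.
\item $\rho(y,y')\rho(x,x')=\wp(v-v')-\wp(u-u')$.
\item $\rho_{12}\rho_{23}+\rho_{23}\rho_{31}+\rho_{31}\rho_{12}=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from uniqueness.

(2) The map $\rho$ is holomorphic in $v,v'$ for $v\ne v'$. For $v'$ near $v$ write $\HH_{v',\bullet}=\HH_{v,\bullet}\otimes L_z$ with $z=(v-v')/k$ small. In \eqref{eq:atiyah} only the summand of scalar maps contributes a pole. Since the identity has trace $k$, the contribution is $\frac1k\phi(u-u',-z)\id\sim-\id/(v-v')$. The second assertion follows from uniqueness for $\HH^t$.

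(3) In local frames $\rho=\id/(u-u')+\rho_0(u,u')$ with $\rho_0$ regular. The composite is
\[
-\frac1{(u-u')^2}+\frac{\rho_0(u',u)-\rho_0(u,u')}{u-u'}+\rho_0(u',u)\rho_0(u,u').
\]
After adding $\wp(u-u')$ we get a regular endomorphism of the simple bundle $\HH_{v,\bullet}\boxtimes\HH_{v',\bullet}$. So the composite is a scalar. By \eqref{eq:atiyah} and \eqref{eq:phi} its trace is
\[
\sum_{kz=v-v'}\big(\wp(z)-\wp(u-u')\big)=k^2\big(\wp(v-v')-\wp(u-u')\big).
\]

(4) Each term takes the ties $(v_1,u_1),(v_2,u_2),(v_3,u_3)$ to $(v_1,u_3),(v_2,u_1),(v_3,u_2)$. As a function of $u_1$, the sum is a meromorphic section of a sum of copies of $\HH_{v_1,\bullet}^\vee\otimes\HH_{v_2,\bullet}$. At $u_1=u_3$ the first two terms have simple poles, with residues $\rho_{23}$ and $-\rho_{23}$. At $u_1=u_2$ the last two have simple poles, with residues $-\rho_{31}$ and $\rho_{31}$. There are no other poles. The section is therefore regular, hence zero.
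\end{proof}

\subsection{The R-matrix}
Define $R_a$ on $\bigoplus_wH_w$ by acting on the ties in positions $a$ and $a+1$:
\begin{equation}\label{eq:R}
R_a[xx']\xi=\phi(\h,v-v')\,[x'x]\xi+[yy']\rho(x,x')\xi .
\end{equation}
Here and below the other ties of a word are suppressed. The operator always exchanges the two column slots. It preserves the span of the row-admissible words, because $\phi(\h,-\h)=0$. On that span it is the dynamical R-matrix of \cite{LOSZ,SZ}, composed with the flip. The column slots are the spectral parameters, and the row slots record the dynamical shifts.

\begin{proposition}\label{prop:braid}
The $R_a$ satisfy the braid relations, and $R_a^2=\phi(\h,u-u')\phi(\h,u'-u)$.
\end{proposition}

\begin{proof}
The formula for $R_a^2$ follows from \eqref{eq:phi} and Proposition \ref{prop:rho}(1),(3). Distant $R_a$ commute. Apply $R_1R_2R_1$ and $R_2R_1R_2$ to a word whose row slots are labeled $1,2,3$, and compare the terms with a given final order of these slots. For the orders $321$, $231$, $312$ they are identical. For $132$ and $213$ we need
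\[
\rho_{12}\rho_{23}=\rho_{13}\rho_{12}+\rho_{23}\rho_{13},\qquad
\rho_{23}\rho_{12}=\rho_{12}\rho_{13}+\rho_{13}\rho_{23},
\]
which are Proposition \ref{prop:rho}(4) and its image under $1\leftrightarrow3$. For $123$ we need
\[
\rho_{12}\rho_{23}\rho_{12}-\rho_{23}\rho_{12}\rho_{23}=\big(\wp(v_1-v_2)-\wp(v_2-v_3)\big)\rho_{13}.
\]
By the first identity the left side is $\rho_{13}\rho_{12}^2-\rho_{23}^2\rho_{13}$. Both squares involve the same two column slots, so Proposition \ref{prop:rho}(3) gives the claim.
\end{proof}

For $\pi\in S_K$ we write $R_\pi$ for the product of the $R_a$ along a reduced expression.

\section{The skein module}

\subsection{The skein relation}
Let $\TT$ be the sum of the $H_w$ over the admissible words.

\begin{definition}
The \emph{skein module} $\Sk(\DD)$ is the quotient of $\TT$ by the relations
\begin{equation}\label{eq:skein}
\phi(\h,u'-u)\,[xx']\xi+\phi(\h,v-v')\,[x'x]\xi+[yy']\rho(x,x')\xi=0,
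\end{equation}
imposed in any two adjacent positions, whenever the word containing $yy'$ is admissible.
\end{definition}

This makes sense. If the first word is not admissible then $u=u'+\h$, and if the second is not admissible then $v'=v+\h$. In either case its coefficient vanishes. When the ties $x$ and $x'$ cross, the three words are the overcrossing, the undercrossing and the smoothing; compare the surgeries in \cite[\S7]{RS}.

\begin{proposition}\label{prop:sym}
$\Sk(\DD)=\Sk(\DD^!)$ as quotients of $\TT$.
\end{proposition}

\begin{proof}
Write the relation of $\DD^!$ for the ordered pair $(x',x)$. Its smoothing keeps the column slots in place and exchanges the row slots, so it is again $yy'$. By Proposition \ref{prop:rho}(2) the relation reads
\[
\phi(\h,v-v')[x'x]\xi+\phi(\h,u'-u)[xx']\xi-[yy']\rho(x',x)\xi=0 .
\]
By Proposition \ref{prop:rho}(1) this is \eqref{eq:skein}.
\end{proof}

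\subsection{Fusion}
Relation \eqref{eq:skein} can be written as $(\phi(\h,u'-u)+R_a)[xx']\xi=0$. If $x$ and $x'$ lie in the same column, it kills the image of $R_a$ at the degenerate value $u-u'=\h$. We then call it a \emph{fusion relation}.

Let $C^+$ be the span of the admissible words with weakly increasing column sequence, modulo the fusion relations. Define $C^-$ in the same way with weakly decreasing sequences. These are the weight $r$ parts of the tensor product of the fused exterior powers of degrees $c_1,\dots,c_n$, taken in the two opposite orders.

\begin{proposition}\label{prop:sort}
The natural maps $C^\pm\to\Sk(\DD)$ are isomorphisms. If $\pi$ is the shortest permutation that reverses the order of the columns, then $R_\pi$ induces a map $\RR:C^+\to C^-$, which is a nonzero multiple of $C^+\cong\Sk(\DD)\cong C^-$.
\end{proposition}

\begin{proof}
Fix a sign. For an admissible word $w$ with column slots $z_1,\dots,z_K$, let $\pi$ be the shortest permutation that sorts its column sequence. It never exchanges two slots of one column. Put
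\[
\Pi[w]\xi=\prod_{a<b,\ \pi(a)>\pi(b)}\frac{-1}{\phi(\h,z_b-z_a)}\cdot R_\pi[w]\xi\ \in C^\pm .
\]
Then $\Pi[w]\xi=[w]\xi$ in $\Sk(\DD)$, and $\Pi$ is the identity on sorted words. Both claims follow once we show that $\Pi$ kills \eqref{eq:skein}. Let $w$ be the word containing $xx'$ in positions $a,a+1$.

Suppose that $x,x'$ lie in different columns. If these columns are out of order, then $\pi$ has a reduced expression ending in $s_a$, and the relation is killed by the definition of $\Pi$. If they are in order, apply this to $R_a[w]\xi$. By the formula for $R_a^2$ we get
\[
0=\Pi\big(\phi(\h,u-u')+R_a\big)R_a[w]\xi=\phi(\h,u-u')\,\Pi\big(R_a+\phi(\h,u'-u)\big)[w]\xi .
\]

Suppose that $x,x'$ lie in the same column. Then $\pi(a)=b$ and $\pi(a+1)=b+1$ for some $b$. Thus $\pi s_a=s_b\pi$ is longer than $\pi$, and $R_\pi R_a=R_bR_\pi$. The words in $R_\pi[w]\xi$ are row-admissible, and their column slots are sorted except that the slots in positions $b,b+1$ are exchanged. So $R_bR_\pi[w]\xi$ is a sum of fusion relations.
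\end{proof}

\subsection{Two bases}
Let $\Lambda^e(v,u)$ be the space $C^+$ for $m=n=1$ and $K=e$. It is a quotient of $\bigotimes_{s=0}^{e-1}H_{v+s\h,\,u+s\h}$. These spaces are related by quadratic duality to the elliptic algebras of Feigin and Odesskii \cite{FO}; for those, the next lemma is part of \cite{CKS}.

\begin{lemma}\label{lem:srule}
$\dim\Lambda^e(v,u)=\binom ke$.
\end{lemma}

\begin{proof}
Trivialize $\HH$ near $(v,u)$, order the tensor factors by their row slots, and let $P$ be the flip. By Proposition \ref{prop:rho}(2),
\[
\rho=\frac1{u-u'}-\frac P{v-v'}+\text{a holomorphic term}.
\]
The relations are images of $\h\rho$ with $u-u'=\h$ and $v-v'=-\h$, which tends to $1+P$ as $\h\to0$. By semicontinuity the dimension is at most $\binom ke$ for generic parameters.

Let $\pi_0\in S_e$ be the longest element. The operator $R_{\pi_0}$ kills the relations, since it ends in any given $R_a$, and $R_a^2=0$ for $u-u'=\h$. On the admissible word each factor $\h R_a$ of $R_{\pi_0}$ tends to $P-1/j$ for some integer $j\ge1$. This is a nonzero scalar on antisymmetric tensors. So $R_{\pi_0}$ has rank at least $\binom ke$ for generic parameters.
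\end{proof}

In particular, at most $k$ ties can join two branes. This is the s-rule of \cite{KOO}.

Let $\Lambda_N$ be the quotient of $H_{w_N}=H_{w^!_N}$ by the relations inside the cells. It is a tensor product of spaces $\Lambda^{N_{ij}}$, of dimension $\prod\binom k{N_{ij}}$, and it is the same for $\DD$ and $\DD^!$. Put $\Lambda=\bigoplus_N\Lambda_N$.

\begin{proposition}\label{prop:bases}
The spaces $C^\pm$ are graded by tables, with $\dim C^\pm_N=\dim\Lambda_N$. The maps
\[
\iota(\xi)=p_N[w_N]\xi,\qquad \iota^!(\xi)=q_N[w^!_N]\xi\qquad(\xi\in\Lambda_N)
\]
are graded isomorphisms from $\Lambda$ to $C^+(\DD)$ and to $C^+(\DD^!)$. Hence both are isomorphisms $\Lambda\to\Sk(\DD)$.
\end{proposition}

\begin{proof}
Fusion relations preserve the table. For a fixed table, the row slots used by each column are fixed. So $C_N^\pm$ is a tensor product of $n$ skein modules of diagrams with one column. Apply Propositions \ref{prop:sym} and \ref{prop:sort} to the mirror of such a diagram. They show that its skein module is $H_w$, for the single word $w$ with sorted rows, modulo the relations inside the cells. Together with Lemma \ref{lem:srule} this proves the claims for $\DD$, and the same argument applies to $\DD^!$.
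\end{proof}

\section{Stable envelopes and mirror symmetry}

\subsection{The stable envelope matrix}
The geometric R-matrix between two opposite chambers is $\Stab_-^{-1}\Stab_+$, and the two factors are triangular in opposite directions. Thus the stable envelopes can be recovered from a Gauss decomposition. We take this as the definition. A map $A$ between spaces graded by tables is \emph{upper triangular} if $A_{NM}=0$ unless $N\le M$, and \emph{lower triangular} if $A_{NM}=0$ unless $N\ge M$.

\begin{definition}\label{def:S}
The \emph{stable envelope matrix} of $\DD$ is the upper triangular map $S:\Lambda\to\Lambda$, with identity blocks on the diagonal, for which $\RR\,\iota\,S^{-1}:\Lambda\to C^-$ is lower triangular.
\end{definition}

Since $\dim C^-_N=\dim\Lambda_N$, the inverse of a lower triangular isomorphism is lower triangular. Hence $S$ is unique if it exists. The stable envelope matrix $S^!$ of $\DD^!$ acts on the same space $\Lambda$, but it is defined by the R-matrix of the other frame. Let $\eps$ act on $\Lambda_N$ by $(-1)^{\ell(N)}$.

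\begin{theorem}\label{thm:main}
For every brane diagram, of any level, the stable envelope matrices of $\DD$ and $\DD^!$ exist, and
\[
S^!=\eps\,S^{-1}\eps .
\]
More precisely, $\iota=\iota^!\,\eps S$ and $\iota^!=\iota\,\eps S^!$ as maps $\Lambda\to\Sk(\DD)$.
\end{theorem}

\begin{proof}
By symmetry it suffices to show that $T=\eps(\iota^!)^{-1}\iota$ satisfies Definition \ref{def:S}.

Let $\pi$ be the shortest permutation that sorts the row sequence of $w_M$. Its inversions are those of $M$. We expand $[w_M]\xi$ in $C^+(\DD^!)$ by sorting the rows along a reduced expression of $\pi$. Each step uses \eqref{eq:skein} for the pair $(x',x)$:
\begin{equation}\label{eq:step}
\phi(\h,v'-v)\,[xx']\xi=-\phi(\h,u-u')\,[x'x]\xi+[y'y]\rho(x,x')\xi .
\end{equation}
Both terms exchange the row slots, and only the first exchanges the column slots. So in every resulting word the row sequence is $I_0$, and the column slots have been permuted by the product $\pi'$ of a subexpression. In particular $\pi'\le\pi$ in the Bruhat order. The table $N$ of this word satisfies
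\[
\sum_{i\le a,\,j\le b}N_{ij}=\#\{e\le c_1+\dots+c_b:\ \pi'(e)\le r_1+\dots+r_a\},
\]
and $M$ satisfies the same formula with $\pi$. Therefore $N\le M$.

Moreover $\ell(N)\le\ell(\pi')$, so $N=M$ only if the first term of \eqref{eq:step} is chosen at every step. By \eqref{eq:pq} that choice gives $(-1)^{\ell(M)}(q_M/p_M)[w_M^!]\xi$. Thus $T$ is upper triangular with identity blocks on the diagonal.

Reversing the numbering of the columns reverses the Bruhat order. So the same argument shows that the image of $C^-_M$ in $\Sk(\DD)$ lies in $\bigoplus_{N\ge M}C^+_N(\DD^!)$. In other words, the isomorphism $C^-\cong\Sk(\DD)\to\Lambda$ given by $\eps(\iota^!)^{-1}$ is lower triangular. By Proposition \ref{prop:sort} its inverse is a multiple of $\RR\,\iota\,T^{-1}$, which is therefore lower triangular.
\end{proof}

\begin{example}
Let $r=(1,2)$ and $c=(1,1,1)$. There are three tables, ordered by the position of the $1$ in the first row, and each $\Lambda_N$ has dimension $k^3$. Label the row slots $v_1,v_2,v_2+\h$ by $1,2,3$. Sorting as in the proof gives
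\[
S=\begin{pmatrix}1&\theta(\h)\rho_{21}&\theta(\h)^2\rho_{31}\rho_{23}\\0&1&\theta(\h)\rho_{31}\\0&0&1\end{pmatrix},\qquad
S^!=\begin{pmatrix}1&\theta(\h)\rho_{21}&\theta(\h)^2\rho_{23}\rho_{12}\\0&1&\theta(\h)\rho_{31}\\0&0&1\end{pmatrix}.
\]
Here mirror symmetry is Proposition \ref{prop:rho}(4). For $k=1$ the bow variety is $T^*\mathbb P^2$, the example of \cite[\S6.8]{RS}. For $k=2$ the $\rho_{ij}$ are eight-vertex R-matrices.
\end{example}

\subsection{Level one: bow varieties}\label{sec:bow}
We now check that Definition \ref{def:S} gives the usual stable envelopes for the pair $(L_v,\OO_u)$.

Let $\Fl_r$ be the variety of flags in $\C^K$ with steps $r$. Its torus fixed points are the row sequences $I'$, with the Bruhat order in which $I_0$ is smallest. We write a class $F$ as the tuple of its restrictions $F|_{I'}(t_1,\dots,t_K)$. The group $S_K$ acts by $(\sigma F)|_{I'}(t)=F|_{I'\circ\sigma}(t\circ\sigma)$. Put
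\[
p_I=\prod_{a<b,\ i_a>i_b}\theta(\h)\phi\big(\h,\nu_b(I)-\nu_a(I)\big),
\]
so that $p_{I(N)}=p_N$, and write the elliptic stable envelopes of $T^*\Fl_r$ as $p_IW_I(t;v)$. They are tuples of entire functions of $t$ with the following properties \cite[\S2]{RTV}.
\begin{enumerate}
\item[(W1)] With $\delta=t_a-t_{a+1}$ and $\nu=\nu_a(I)-\nu_{a+1}(I)$,
\[
\phi(\h,\delta)\,W_I=\phi(\h,\nu)\,s_aW_{s_aI}+\phi(\delta,-\nu)\,s_aW_I .
\]
\item[(W2)] $W_I|_{I'}=0$ unless $I'\le I$, and
\[
p_IW_I|_I=\prod_{a<b,\ i_a<i_b}\theta(t_a-t_b)\prod_{a<b,\ i_a>i_b}\theta(t_b-t_a+\h).
\]
\item[(W3)] $W_I|_{I'}$ is divisible by $\theta(t_b-t_a+\h)$ if $a<b$ and $i'_a>i'_b$.
\item[(W4)] $W_I|_{I'}=W_I|_{I'\circ(ab)}$ on the hyperplane $t_a=t_b$.
\end{enumerate}
Property (W1) is \cite[Theorem 2.2]{RTV}. In additive notation, the variables $z,\mu,h$ of that paper are our $t,v,-\h$.

For $k=1$ the space $\Lambda_N$ is a line if $N$ is binary, and zero otherwise. Let $t^0=(t^0_1,\dots,t^0_K)$ be the sequence of column slots of a column word.

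\begin{proposition}\label{prop:bow}
For binary tables $N$ and $M$,
\[
S_{NM}=\frac{p_MW_{I(M)}|_{I(N)}(t^0)}{p_NW_{I(N)}|_{I(N)}(t^0)} .
\]
\end{proposition}

\begin{proof}
To a row-admissible word $w$ with row sequence $I$ and column slots $t^0\circ\sigma$ attach the vector
\[
\lambda[w]=\big((\sigma W_I)|_{I(N)}(t^0)\big)_{N\text{ binary}} .
\]
By (W1), $\lambda R_a[w]=\phi(\h,u-u')\lambda[w]$. If $w$ is not admissible, then in some column a slot $t^0_{b+1}=t^0_b+\h$ precedes $t^0_b$. Since $I(N)$ increases strictly within each column, (W3) gives $\lambda[w]=0$.

So $\lambda$ kills the fusion relations. It induces maps $\lambda^\pm$ on $C^\pm$, and $\lambda^-\RR$ is a nonzero multiple of $\lambda^+$. By (W2), $\lambda^+$ is upper and $\lambda^-$ is lower triangular, both with nonzero diagonal. Hence $S$ is the matrix $\lambda^+\iota$ with each row divided by its diagonal entry.
\end{proof}

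Botta and Rim\'anyi prove that the ratio $\Stab(M)|_N/\Stab(N)|_N$ on a separated bow variety is unchanged when a D5 brane is split, provided the fixed points are replaced by distinguished lifts and the new equivariant parameters are specialized to $\h$-shifts of the old one \cite[Proposition 6.15]{BR}. Splitting all D5 branes completely leads to $T^*\Fl_r$. The lifts and the specialization match the restrictions of the tautological bundles, so by \cite[\S4.6]{RS} they are $I(N)$ and $t^0$ in our notation. Thus, up to conventions for signs, chambers and $\h$-shifts,
\[
S_{NM}=\Stab(M)|_N\big/\Stab(N)|_N\qquad\text{on the bow variety of }\DD .
\]
We use this only to interpret our results for $k=1$. None of the proofs depends on it.

\section{The other duality frames}

\subsection{Two R-matrices}
Consider a frame in which $V_v$ and $U_u$ are both vector bundles. No brane of the diagram is now a D5 brane, and $H_{v,u}=H^0(V_v^\vee\otimes U_u)$. Each of the two brane types has its own kernel,
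\[
(v,t)\mapsto V_v^\vee|_t\qquad\text{and}\qquad(u,t)\mapsto U_u|_{-t},
\]
and hence its own R-matrix, whose spectral parameters are points of $E$. Put
\[
\mathbf V(t)=\bigoplus_I\bigotimes_aV^\vee_{\nu_a(I)}\big|_{t_a},
\]
and define $\mathbf U(t)$ in the same way from the column sequences and the fibers of $U$. Formula \eqref{eq:R}, at the points $t$ and $-t$ respectively, gives maps
\[
R^V_a(t):\mathbf V(t)\to\mathbf V(s_at),\qquad R^U_a(t):\mathbf U(t)\to\mathbf U(s_at).
\]
An element $X\in\TT$ is a section $X(t)\in\mathbf V(t)\otimes\mathbf U(t)$ on $E^K$. We call it \emph{$a$-symmetric} if
\begin{equation}\label{eq:RLL}
R^V_a(t)X(t)=R^U_a(s_at)X(s_at).
\end{equation}
This is an RLL equation, as in \cite{EV}. The quotient of $\TT$ by all $a$-symmetric elements, $1\le a<K$, is the natural candidate in this frame for a deformed weight space of the exterior algebra of $\Hom(\bigoplus V_{v_i},\bigoplus U_{u_j})$. The sizes of the two R-matrices depend on the frame and can be arbitrarily large.

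\subsection{Independence of the frame}
Write
\begin{align*}
\rho^V(t,t')&:V_v^\vee|_t\otimes V^\vee_{v'}|_{t'}\to V_v^\vee|_{t'}\otimes V^\vee_{v'}|_t,\\
\rho^U(t,t')&:U_u|_t\otimes U_{u'}|_{t'}\to U_u|_{t'}\otimes U_{u'}|_t
\end{align*}
for the Szeg\H o maps of the two kernels. For $\xi\in H_x\otimes H_{x'}$, let $\xi(t,t')$ be its value with $H_x$ evaluated at $t$ and $H_{x'}$ at $t'$.

\begin{lemma}\label{lem:frame}
The value of $\rho(x,x')\xi$, with $H_{y'}$ evaluated at $t$ and $H_y$ at $t'$, is
\[
\rho^V(t,t')\,\xi(t,t')-\rho^U(t',t)\,\xi(t',t).
\]
\end{lemma}

\begin{proof}
Both terms lie in $(V_{v'}^\vee\otimes U_u)|_t\otimes(V_v^\vee\otimes U_{u'})|_{t'}$, and both have the polar part $\xi(t,t)/(t-t')$. Their difference is regular in $t,t'$, so it is an element of $H_{y'}\otimes H_y$. As a function of $(u,u')$, the resulting map $H_x\otimes H_{x'}\to H_y\otimes H_{y'}$ is regular for $u\ne u'$. By Proposition \ref{prop:rho}(2) for $\rho^U$, it has a simple pole $\id/(u-u')$. So it equals $\rho$ by uniqueness.
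\end{proof}

\begin{theorem}\label{thm:frames}
In every frame in which both brane types are vector bundles, the $a$-symmetric elements of $\TT$ are exactly the sums of the skein relations in positions $a,a+1$. Hence the quotient by all symmetric elements is $\Sk(\DD)$, and the transition matrix between its column and row bases is $\eps S$.
\end{theorem}

\begin{proof}
Let $X_w\in H_w$ be the components of $X$, with $X_w=0$ for words that are not admissible. Equation \eqref{eq:RLL} has one component for each admissible word $xx'$. By \eqref{eq:R} and Lemma \ref{lem:frame} it is
\begin{equation}\label{eq:comp}
\rho(x,x')X_{xx'}+\phi(\h,v'-v)X_{y'y}-\phi(\h,u'-u)X_{yy'}=0 .
\end{equation}
We may fix the ties outside the positions $a,a+1$, so that at most four words are involved.

The left side of \eqref{eq:skein} has the components
\[
X_{xx'}=\phi(\h,u'-u)\xi,\quad X_{x'x}=\phi(\h,v-v')\xi,\quad X_{yy'}=\rho(x,x')\xi,\quad X_{y'y}=0 .
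\]
In the equations for $xx'$, $x'x$ and $y'y$ the terms cancel in pairs. The equation for $yy'$ is
\[
\rho(y,y')\rho(x,x')+\phi(\h,v'-v)\phi(\h,v-v')-\phi(\h,u-u')\phi(\h,u'-u)=0,
\]
which holds by \eqref{eq:phi} and Proposition \ref{prop:rho}(3). So the skein relations are $a$-symmetric.

Conversely, let $X$ be $a$-symmetric. If the two column slots belong to different columns, we subtract skein relations so that only words with the column order $(u,u')$ occur. For each such word $xx'$, the equation for $yy'$ now gives $\phi(\h,u-u')X_{xx'}=0$. If the two row slots belong to different rows, we arrange instead that only the row order $(v,v')$ occurs. Then the equation for $y'y$ gives $\phi(\h,v-v')X_{xx'}=0$.

In the remaining case $v'=v+\h$ and $u'=u+\h$, and only $xx'$ is admissible. The solutions of \eqref{eq:comp} form $\ker\rho(x,x')$, and the relations form $\operatorname{im}\rho(y,y')$. Let $u'$ vary and put $z=u'-u-\h$. Then $B(z)=\rho(x,x')$ and $A(z)=\rho(y,y')$ are holomorphic near $0$, and $AB=zf(z)$ for a scalar function with $f(0)\neq0$. If $B(0)\xi=0$, then $B(z)\xi=z\eta(z)$, and so $\xi=A(0)\eta(0)/f(0)$.

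The last assertion now follows from Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
Up to a common shift, the only frames not covered by Theorems \ref{thm:main} and \ref{thm:frames} are those in which $H_{v,u}$ is an $\operatorname{Ext}^1$ between two bundles. The skein module is the same there too, by Lemma \ref{lem:kernel}, but we give no separate construction for these frames.
\end{remark}

\section{Characteristic classes at level $k$}

\subsection{Elliptic classes on a product of flag varieties}
Take the five-branes $(1,0)$ and $(1,k)$, that is, $V_v=L_v$ and $U_u=\OO_E(k[0])\otimes L_u$. Then $H_{v,u}$ is the space of entire functions with the multipliers of $\theta(t)^{k-1}\theta(t+v-u)$.

The orbits of $\GL_K$ on $\Fl_r\times\Fl_c$ are indexed by tables, and the Bruhat order is the closure order. We describe $\GL_K$-equivariant elliptic classes by their restrictions to the torus fixed points, as $S_K$-invariant tuples $F=(F|_{I,J}(t))$. Such a tuple is determined by the functions $F_N=F|_{I(N),J_0}$. With $(I,J)=(I(N),J_0)$ put
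\[
e_N=\prod_{\substack{i_a<i_b\\ j_a<j_b}}\theta(t_a-t_b)\prod_{\substack{i_a>i_b\\ j_a<j_b}}\theta(t_b-t_a+\h).
\]
Let $\Delta$ be the product of the $\theta(t_a-t_b)$ over all $a<b$. Let $\Delta_c$ and $\Delta_N$ be the products over the pairs in the same column and in the same cell.

\begin{definition}
The space $\EE_k$ of \emph{level $k$ classes} consists of the invariant tuples of entire functions satisfying the following conditions.
\begin{enumerate}
\item (line bundle) $F_N$ has the multipliers of $e_Nh/\Delta_N$ for $h\in H_{w_N}$.
\item (gluing) $F|_{I,J}=F|_{I\circ(ab),J}$ on the hyperplane $t_a=t_b$.
\item (support) $F|_{I,J}$ is divisible by $\theta(t_b-t_a+\h)$ if $i_a>i_b$ and $j_a<j_b$.
\end{enumerate}
\end{definition}

For an admissible word $w$ with sequences $I,J$, and for $h\in H_w$, define
\begin{equation}\label{eq:Psi}
\Psi([w]h)=\frac1\Delta\sum_{\sigma\in S_K}\sgn(\sigma)\ \sigma\Big(h(t)\,W_I(t;v)\,W_J(-t;u)\Big).
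\end{equation}
Here $W_J$ refers to $T^*\Fl_c$. Thus we multiply a stable envelope from each factor by a theta function of level $k$, and push forward from the maximal torus to $\GL_K$. Both $u$ and $v$ now enter as K\"ahler parameters. Up to sign, the formula is invariant under exchanging the two factors together with $t\mapsto-t$.

\begin{theorem}\label{thm:CS}
The map $\Psi$ induces an isomorphism $\Sk(\DD)\to\EE_k$. For $\xi\in\Lambda_M$, the classes $\Psi\iota(\xi)$ and $\Psi\iota^!(\xi)$ vanish at the tables $N\not\le M$, that is, outside the closure of the orbit $M$. Each of the two families gives a basis of $\EE_k$, and
\[
\Psi\iota(\xi)=\sum_{N\le M}(-1)^{\ell(N)}\,\Psi\iota^!(S_{NM}\,\xi).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: $\Psi$ kills the relations.} Let $X$ be $a$-symmetric and put $\delta=t_a-t_{a+1}$. By Proposition \ref{prop:braid}, equation \eqref{eq:RLL} is equivalent to
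\[
R^V_a(t)R^U_a(t)X(t)=\phi(\h,\delta)\phi(\h,-\delta)X(s_at).
\]
The coefficients on the right of (W1) are the entries of $R^V_a(t)$ for $W_I(t;v)$, and those of $R_a^U(t)$ for $W_J(-t;u)$. It follows that $\sum_{I,J}X_{I,J}(t)W_I(t;v)W_J(-t;u)$ is invariant under $s_a$, so $\Psi(X)=0$. By Theorem \ref{thm:frames}, $\Psi$ is defined on $\Sk(\DD)$.

\emph{Step 2: triangularity.} Let $S_c\subset S_K$ be the stabilizer of $J_0$. By (W2), $W_{J_0}(-t;u)$ is concentrated at $J_0$, where it equals $\pm\Delta/\Delta_c$. Therefore
\begin{equation}\label{eq:G}
\Psi([w_M]h)|_{I',J_0}=\pm\frac{G|_{I'}}{\Delta_c},\qquad G=\sum_{\sigma\in S_c}\sgn(\sigma)\,\sigma\big(hW_{I(M)}\big).
\end{equation}
By (W2) again, this vanishes at $I'=I(N)$ unless $N\le M$. The sequence $I(M)$ is the smallest in its $S_c$-orbit. So for $N=M$ only the permutations inside the cells contribute, and
\begin{equation}\label{eq:lead}
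\Psi([w_M]h)_M=\kappa\,e_M\operatorname{Alt}(h)/\Delta_M .
\end{equation}
Here $\kappa\ne0$ does not depend on $t$, and $\operatorname{Alt}$ antisymmetrizes inside each cell. All ties of a cell have the same value of $v-u$, so $\operatorname{Alt}$ maps $H_{w_M}$ onto a subspace of itself of dimension $\prod\binom k{M_{ij}}$.

\emph{Step 3: the image lies in $\EE_k$.} By Proposition \ref{prop:bases} it suffices to consider \eqref{eq:G}. We record multipliers by quadratic polynomials in $t$, modulo constants: $\theta(l)$ has type $l^2/2$, so $\phi(l,l')$ has type $ll'$. We claim that $W_I|_{I'}$ has type
\[
Q_{I'}(t)+\sum_at_a\big(a\h-\nu_a(I)\big),
\]
where $(Q_{I'})$ is an $S_K$-invariant tuple that does not depend on $I$. For $I=I_0$ this follows from (W2), because $a\h-\nu_a(I_0)$ is constant on each row. Property (W1) can be rewritten as
\[
\phi(\h,\nu)W_{s_aI}=\phi(\delta,\nu)W_I+\phi(\h,-\delta)\,s_aW_I .
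\]
If the claim holds for $I$ and $i_a\ne i_{a+1}$, then both terms on the right have the type claimed for $s_aI$. This proves the claim by induction.

It follows that $hW_{I(M)}|_{I'}$ has type $Q_{I'}+\sum_a\big(kt_a^2/2+t_a(a\h-t_a^0)\big)$. This does not depend on $M$, and $a\h-t_a^0$ is constant on each column. So all terms of $G|_{I(N)}$ have the same type, for every $M$. The term with $M=N$ and $\sigma=\id$ shows that condition (1) holds.

By (W4), the tuple $G$ satisfies the gluing condition. If $a,b$ are in the same column, then $G$ is also antisymmetric under $(ab)$, so it vanishes on $t_a=t_b$. By quasi-periodicity it is divisible by $\theta(t_a-t_b)$. Thus $G/\Delta_c$ is entire. It satisfies (2) by symmetry if $a,b$ are in the same column, and by (W4) otherwise. Every term of $G$ satisfies (3), by (W3).

\emph{Step 4: bijectivity.} Refine the Bruhat order to a total order. Let $F\in\EE_k$ be nonzero, and let $M$ be the largest table with $F_M\ne0$. If $i_a<i_b$ and $j_a<j_b$, then exchanging $i_a$ and $i_b$ gives a larger table. By (2), $F_M$ vanishes on $t_a=t_b$. Together with (1) and (3), this shows that $F_M\Delta_M/e_M$ is an element of $H_{w_M}$. It is antisymmetric inside each cell. By \eqref{eq:lead} we can subtract a class $\Psi([w_M]h)$ from $F$ so as to lower $M$.

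Hence $\Psi$ is onto. The same argument gives $\dim\EE_k=\sum_M\prod\binom k{M_{ij}}$, which is $\dim\Sk(\DD)$. The remaining statements follow from Step 2 and Theorem \ref{thm:main}.
\end{proof}

For $m=1$ the space $\EE_k$ is a tensor product of exterior powers of spaces of theta functions. If all $c_j=1$, we recover the realization of Belavin's R-matrix by Felder and Pasquier \cite{FP}.

\subsection{A common source for a bow variety and its mirror}
Let $k=1$. Then the pair $(1,0),(1,1)$ is a frame of (NS5, D5). The line $H_{v,u}$ is spanned by $\theta(t+v-u)$, and in this basis $\rho=\phi(u-u',v'-v)$, as one sees by putting $t=u'-v'$ in Lemma \ref{lem:frame}. So $S$ is the matrix of Section \ref{sec:bow}. For a binary table $M$, let $A_M,B_M\in\EE_1$ be the images of the basis vector of $\Lambda_M$ under $\Psi\iota$ and $\Psi\iota^!$.

On the bow variety of $\DD$, the tautological bundle between the NS5 and the D5 branes has rank $K$. It carries two flags, of types $r$ and $c$, coming from the two sides of the diagram. At the fixed point $N$ its weights are $t^0$ and the flags are $(I(N),J_0)$. Pulling a class back to the bow variety and restricting it to the fixed points is therefore the map
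\[
\res F=\big(F_N(t^0)\big)_{N\text{ binary}} .
\]
Let $\res^!$ be the corresponding map for $\DD^!$, applied after exchanging the two flag varieties and replacing $t$ by $-t$.

\begin{corollary}\label{cor:roof}
The maps $\res$ and $\res^!$ are isomorphisms. There are nonzero numbers $\gamma_N,\gamma^!_N$ such that
\begin{align*}
(\res A_M)_N&=\gamma_NS_{NM},&(\res B_M)_N&=(-1)^{\ell(N)}\gamma_N\delta_{NM},\\
(\res^!B_M)_N&=\gamma^!_NS^!_{NM},&(\res^!A_M)_N&=(-1)^{\ell(N)}\gamma^!_N\delta_{NM}.
\end{align*}
\end{corollary}

\begin{proof}
Put $I'=I(N)$ and $t=t^0$ in \eqref{eq:G}. As in the proof of Proposition \ref{prop:bow}, the terms with $\sigma\ne\id$ vanish by (W3). The factor $h(t^0)$ is the product of $\theta(v)$ over all row slots $v$, which is nonzero and independent of $M$. So the first formula follows from Proposition \ref{prop:bow}.

The second formula follows from the first, since $A_M=\sum_N(-1)^{\ell(N)}S_{NM}B_N$ and $S$ is invertible. It shows that $\res$ is an isomorphism. The other two formulas follow from the symmetry of \eqref{eq:Psi}.
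\end{proof}

Thus, up to normalization, the single class $A_M$ restricts to the stable envelope of $M$ on one bow variety, and to the class of the fixed point $M$ on the other.

\end{document}
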